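\documentclass[3p]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathsf W}
\newcommand{\N}{\mathsf N}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\hp}{\hat p}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{frontmatter}

\title{Classical geodesics from quantum states in Lipschitz spacetimes:\\ the role of the null energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical limit of the massive Klein-Gordon equation is studied for metrics that are only Lipschitz continuous. We prove that, if the null energy condition holds in the sense of distributions, the limit of every family of states of locally bounded energy is a superposition of inextendible timelike geodesics, understood in the sense of Filippov. No WKB form is assumed for the states, and nothing is assumed about the set where the metric is singular. Some hypothesis on the curvature is necessary: we construct a Lipschitz spacetime with locally integrable Riemann tensor in which the limiting particle reverses its velocity at a finite rate. As a consequence of the first result, Newton's law follows from the Schr\"odinger equation for every Lipschitz potential generated by a non-negative mass distribution. The key fact is that the momentum transferred between two points of the mass shell is never null, so that scattering at the scale of the wavelength is controlled by the trace-free Ricci tensor.
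\end{abstract}

\begin{keyword}
Canonical quantisation \sep geodesics \sep null energy condition \sep Wigner measures \sep Newtonian limit
\end{keyword}

\end{frontmatter}

\section{Introduction}

A quantum description of a particle in a gravitational field should reproduce free fall when $\hbar\to0$. Garay and Robles-P\'erez \cite{GRP} approached this question by quantising the spacetime coordinates of the particle. The Hamiltonian constraint then becomes the Klein-Gordon equation, and they showed that the phase of a WKB solution yields the geodesics of the background. Their argument requires a state of WKB form and a metric that varies slowly over a wavelength. For a rigorous treatment in smooth spacetimes see \cite{GeWe}, and for recent related work see \cite{BKP,SKS}. The restriction on the state is removed by the theory of Wigner measures \cite{Ge,LP,Zw}. Here we use that theory to address the restriction on the metric.

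Thin shells and impulsive gravitational waves have metrics that are Lipschitz but not $C^1$. Hawking's singularity theorem and comparison geometry have recently been extended to general Lipschitz metrics \cite{CGHKS,BS}, but the classical limit has not. For arbitrary states and unstructured coefficients, the best propagation theorems known to us need one continuous derivative. They are due to Burq, Dehman and Le Rousseau \cite{BDL} for wave equations with a $C^1$ spatial metric, and to Lions and Paul \cite{LP} for $C^1$ potentials (see also \cite{GaWu}). Ref.~\cite{BDL} also proves that observability survives small Lipschitz perturbations of the metric, without obtaining a law of motion for the perturbed metric. Below $C^1$, the available results concern singularities located on a smooth submanifold \cite{GaWu,FGL,Ch}, or hold only for almost all initial data \cite{AFFGP}. We shall present three results for the Lipschitz class.

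First, we show that the null energy condition implies geodesic motion (Theorem \ref{main}). The theorem holds under a weaker hypothesis, which is also satisfied by all $C^1$ metrics and by thin shells with any sign of the energy. The obstacle is that a Lipschitz metric may contain ripples of amplitude $\hbar$ and wavelength $\hbar$ for arbitrarily small $\hbar$. They act on the wave as a crystal and produce Bragg scattering at a rate of order one. We prove that only ripples carrying trace-free Ricci curvature can scatter a massive particle. The energy condition makes those ripples sparse, and a Fourier restriction estimate \cite{CIW} prevents the wave from concentrating on them.

Second, we show that the obstacle is real (Theorem \ref{counter}). There are static metrics, arbitrarily close to the Minkowski metric in the Lipschitz norm and with locally integrable curvature, for which the classical limit is not a motion with continuous velocity.

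Finally, we obtain Newton's law from the Schr\"odinger equation for Lipschitz potentials whose Laplacian is bounded on one side (Theorem \ref{newton}). This includes all convex and all concave potentials.

Section \ref{classical} contains the classical part of the argument: geodesics in section \ref{secgeo}, the energy condition in section \ref{secnec} and the Liouville equation in section \ref{secliou}. The quantum problem is set up in section \ref{secquant}, and the main theorem is proved in sections \ref{secmain} and \ref{secbragg}. The counterexample is given in section \ref{secexample} and the Schr\"odinger equation is treated in section \ref{secsch}.

\section{Geodesics of a Lipschitz spacetime}\label{classical}

Let $M$ be a smooth manifold of dimension $n\ge3$, and let $g$ be a time-oriented, locally Lipschitz metric of signature $(-,+,\dots,+)$. We write $\rho=\sqrt{-\det g}$. Balls $B_r$ and absolute values refer to the Euclidean structure of a chart.

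\subsection{Geodesic equation with a discontinuous connection}\label{secgeo}

The derivatives $\partial_\lambda g_{\alpha\beta}$ are locally bounded, but they exist only almost everywhere. Following Filippov \cite{Fi,St}, we replace their value at $x$ by the compact convex set
\be
\G(x)=\bigcap_{r>0}\ \bigcap_{|E|=0}\overline{\rm co}\,\{\partial g(y):\ y\in B_r(x)\setminus E\},
\ee
where $\overline{\rm co}$ is the closed convex hull and $E$ runs over the sets of measure zero. The graph of $\G$ is closed. A \emph{geodesic} is a curve with locally Lipschitz velocity such that, for almost every $\tau$, there is some $G\in\G(x(\tau))$ with
\be\label{geo}
\ddot x^\mu+\Gamma^\mu_{\alpha\beta}[G]\,\dot x^\alpha\dot x^\beta=0,\qquad
\Gamma^\mu_{\alpha\beta}[G]=\tfrac12g^{\mu\nu}\left(G_{\alpha\beta\nu}+G_{\beta\alpha\nu}-G_{\nu\alpha\beta}\right).
\ee
Where $g$ is $C^1$ this is the usual equation. The corresponding vectors on the tangent bundle $TM$ are
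\be\label{spray}
X=v^\mu\frac{\partial}{\partial x^\mu}-\Gamma^\mu_{\alpha\beta}[G]\,v^\alpha v^\beta\frac{\partial}{\partial v^\mu},\qquad G\in\G(x).
\ee
At each $(x,v)$ they form the convex hull of the essential limits of the geodesic vector field, so the definition does not depend on the chart.

\subsection{The null energy condition}\label{secnec}

The Ricci tensor of $g$ is a distribution \cite{GT} whose components have the form $\partial_\lambda e^\lambda+z$, with $e^\lambda$ and $z$ locally bounded. Such distributions act on compactly supported Lipschitz functions, and so they can be multiplied by Lipschitz functions. If the distribution is a measure, mollifying the test function shows that this is the usual product. Hence the trace-free Ricci tensor is well defined. Omitting tensor indices, it has the form
\be\label{Z}
Z\equiv{\rm Ric}-\tfrac1nR\,g=\partial_\lambda\big(K^{\lambda\kappa}(g)\,\partial_\kappa g\big)+\text{locally bounded terms},
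\ee
where $K$ is a smooth function of $g$. Our hypothesis on the curvature is the following.

\medskip\noindent{\bf Condition (C).} \emph{Every point has a chart in which}
\be\label{C}
Z_{\mu\nu}=\sigma_{\mu\nu}+\partial_\lambda e^\lambda_{\mu\nu},\qquad |\sigma_{\mu\nu}|(B_r)\le Cr^{n-1}\quad\text{for all balls }B_r,
\ee
\emph{where the $\sigma_{\mu\nu}$ are signed measures and the $e^\lambda_{\mu\nu}$ are continuous functions.}

\begin{lemma}\label{nec}
Condition {\rm(C)} holds in each of the following cases.
\begin{enumerate}
\item[(a)] For every locally defined Lipschitz null vector field $L$, the distribution $R_{\mu\nu}L^\mu L^\nu$ is locally bounded below. This includes the null energy condition $R_{\mu\nu}L^\mu L^\nu\ge0$. Bounds from above serve equally well.
\item[(b)] The metric is $C^1$.
\item[(c)] The Ricci tensor is in $L^n_{\rm loc}$.
\item[(d)] The metric is $C^2$ on both sides of a smooth hypersurface, up to the hypersurface.
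\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $R_{\mu\nu}L^\mu L^\nu+C$ is locally a non-negative distribution, hence a measure, and it has the form $\partial_\lambda e^\lambda+z$. Test it with a cutoff that equals $1$ on $B_r$, is supported in $B_{2r}$ and has gradient $O(1/r)$. This shows that the mass of $B_r$ is $O(r^{n-1})$. Therefore $Z(L,L)={\rm Ric}(L,L)$ is a measure obeying the bound in \eqref{C}.

Now take a Lipschitz orthonormal frame. A quadratic form that vanishes on the null cone is a multiple of the metric, so the tensor squares of finitely many null vectors span the trace-free symmetric tensors. Each frame component of $Z$ is thus a finite combination, with constant coefficients, of measures $Z(L,L)$. Passing to coordinate components gives \eqref{C} with $e=0$.

Case (b) follows from \eqref{Z}, and case (c) from H\"older's inequality. In case (d), $Z$ is a bounded function plus a surface measure with bounded density.
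\end{proof}

\subsection{From the Liouville equation to individual curves}\label{secliou}

The quantum equation will provide a positive measure $\N$ on $TM$ and a vector field $X$ of the form \eqref{spray} that satisfy the Liouville equation
\be\label{liou}
\int Xa\;d\N=0\qquad\text{for all } a\in C_c^\infty .
\ee
The field $X$ need not have a flow. To extract curves from \eqref{liou} we use the following case of Ambrosio's superposition principle \cite[Theorem 8.2.1]{AGS}. If a probability measure and a bounded Borel vector field on $\R^k$ satisfy \eqref{liou}, then there is a random integral curve $z:[0,1]\to\R^k$ such that $z(s)$ has the given law for every $s$. The next lemma adapts it to infinite measures and incomplete curves.

\begin{lemma}\label{super}
Let a positive Radon measure $\N$ and a locally bounded Borel vector field $X$ on a manifold satisfy \eqref{liou}. Suppose that some continuous function $t$ is strictly monotone along every integral curve of $X$ in $\supp\N$. Then there is a measure $\Pi$, on integral curves $\xi$ that lie in $\supp \N$ and leave every compact set at both ends, such that
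\be\label{sup}
\int a\,d\N=\int d\Pi(\xi)\int a(\xi(\tau))\,d\tau\qquad\text{for all Borel } a\ge0 .
\ee
\end{lemma}

\begin{proof}
We may assume $\N\ne0$. Choose a smooth function $\lambda>0$ with $\int\lambda\,d\N=1$, an embedding $\iota$ in Euclidean space, and a locally finite partition of unity $\chi_i$ with compact supports. For sufficiently small constants $c_i>0$, the embedding $\Phi=\sum_ic_i\chi_i\,(1,\iota)$ tends to $0$ at infinity and satisfies $|X\Phi|\le\lambda$. Let $\N'$ be the image of $\lambda\N$. Let $Y=X\Phi/\lambda$ on the image of $\Phi$, and $Y=0$ elsewhere. Then $\int Y\alpha\,d\N'=0$ for smooth $\alpha$ constant near the origin. Any smooth $\alpha$ can be made constant near the origin by changing it in an arbitrarily small ball, with a uniform bound on the gradient. Since $\N'(\{0\})=0$, the pair $(\N',Y)$ satisfies \eqref{liou}.

Apply the superposition principle on each interval $[k,k+1]$, join the pieces as a Markov chain, and average over shifts in $[0,1]$. We obtain a stationary random integral curve $z(s)$, $s\in\R$, with $z(s)$ distributed as $\N'$. Let $J$ be the maximal interval containing $0$ on which $z\neq0$. On $J$ the curve $\xi=\Phi^{-1}(z)$ lies in $\supp\N$, and it is an integral curve of $X$ for the parameter $d\tau=ds/\lambda(\xi)$.

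By Poincar\'e recurrence, $z(k)$ almost surely returns arbitrarily near $z(0)$ as $k\to\pm\infty$. Since $t$ is strictly monotone on $J$, this interval is bounded. Thus $z$ vanishes at both ends of $J$, which means that $\xi$ leaves every compact set. Finally, shifting the curve by $s$ and using stationarity,
\[
\mathbb E\,\frac1{|J|}\int a(\xi)\,d\tau
=\int ds\;\mathbb E\Big[\frac{1_{s\in J}}{|J|}\,\frac a\lambda(\xi|_s)\Big]
=\int ds\;\mathbb E\Big[\frac{1_{-s\in J}}{|J|}\,\frac a\lambda(\xi|_0)\Big]=\int a\,d\N .
\]
We take for $\Pi$ the law of $\xi$ weighted by $1/|J|$.
\end{proof}

\section{Quantisation of the coordinates of a Lipschitz spacetime}

\subsection{Canonical quantisation and Wigner measures}\label{secquant}

As in \cite{GRP}, we replace $p_\mu$ by $\hp_\mu=-i\hbar\partial_\mu$ in the constraint $q(x,p)\equiv g^{\mu\nu}p_\mu p_\nu+m^2=0$, with $m>0$. This gives $(-\hbar^2\Box_g+m^2)\phi=0$. For a Lipschitz metric the equation means that
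\be\label{KG}
B_g(\phi,w)\equiv\int\big(g^{\mu\nu}\,\hp_\mu\phi\;\overline{\hp_\nu w}+m^2\phi\,\bar w\big)\rho\,dx=0
\ee
for every compactly supported $w\in H^1$. We consider a sequence $\hbar\to0$ and solutions $\phi_\hbar$ of \emph{locally bounded energy}, that is, such that $\phi_\hbar$ and $\hbar\,\partial\phi_\hbar$ are bounded in $L^2_{\rm loc}$.

After passing to a subsequence, such a family has a Wigner measure $\W$ \cite{Ge,LP,Zw}. This is the positive Radon measure on $T^*M$ such that, in any chart and for real $\chi,f,c\in C_c^\infty$,
\be\label{wig}
\int f\;c(\hp)(\chi\phi_\hbar)\;\overline{\chi\phi_\hbar}\;\rho\,dx\longrightarrow\int f(x)\,c(p)\,\chi(x)^2\,d\W .
\ee
We denote by $\N$ its image on $TM$ under $v^\mu=g^{\mu\nu}p_\nu/m$, and call $\N$ a \emph{classical limit} of the family.

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^n,dx)$, with the product linear in its first argument. Put $P_I=(1,\hp_\mu)$, with symbols $p_I=(1,p_\mu)$, and $\|u\|_1^2=\sum_I\|P_Iu\|^2$. Then
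\be
B_g(u,w)=\langle\A^{IJ}(g)P_Iu,P_Jw\rangle,\qquad \A(g)={\rm diag}(m^2\rho,\ \rho g^{\mu\nu}).
\ee
For $c\in C_c^\infty$ we have $c(\hp)u(x)=\int\check c(z)u(x-\hbar z)\,dz$, with $\check c$ a Schwartz function. Taylor's formula for a function $F(x)$ therefore gives the operator bounds
\be\label{comm}
\|[c(\hp),F]\|\le C\hbar\|\partial F\|_\infty,\qquad
\big\|[c(\hp),F]+i\hbar\,\partial_\lambda F\,(\partial^\lambda c)(\hp)\big\|\le C\hbar^2\|\partial^2F\|_\infty ,
\ee
where $\partial^\lambda=\partial/\partial p_\lambda$. Moreover, $c(\hp)$ is $O(\hbar^\infty)$ between sets at a fixed positive distance.

\subsection{Geodesics from an arbitrary quantum state}\label{secmain}

\begin{theorem}\label{main}
Let $g$ be locally Lipschitz and satisfy the null energy condition or, more generally, condition {\rm(C)}. Let $\N$ be a classical limit of solutions of \eqref{KG} of locally bounded energy.
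\begin{enumerate}
\item[(i)] $\N$ is supported in $\{g(v,v)=-1\}$. It satisfies the Liouville equation \eqref{liou} for a locally bounded Borel field $X$ that has the form \eqref{spray} at $\N$-almost every point.
\item[(ii)] Suppose that $M$ has a continuous function that increases strictly along future-directed timelike curves. Then there is a measure $\Pi$ on inextendible timelike geodesics, parametrised by proper time, such that for all Borel $a\ge0$
\be\label{result}
\int a\,d\N=\int d\Pi(\gamma)\int a\big(\gamma(\tau),\dot\gamma(\tau)\big)\,d\tau .
\ee
\end{enumerate}
\end{theorem}

Both time orientations may occur in \eqref{result}; they correspond to particles and antiparticles. The proof occupies this subsection and the next one.

\paragraph{Localisation}
Take a small coordinate ball $U$ centred at $x_0$, with \eqref{C} valid on the concentric ball $4U$. Outside $3U$ we interpolate between $g$ and the constant $g(x_0)$. Then $g$ is Lipschitz on $\R^n$ and takes values in a compact convex set of Lorentzian matrices. Let $u=\chi_0\phi_\hbar$, where $\chi_0\in C_c^\infty(3U)$ equals $1$ on $2U$. We have $\|u\|_1\le C$, and $B_g(u,w)=0$ for $w$ supported in $2U$. With respect to $dx$, the Wigner measure of $u$ is $\W_0=\chi_0^2\W/\rho$.

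Choose $w=\chi\,c(\hp)u$ with $\chi\in C_c^\infty(2U)$. By \eqref{wig} and \eqref{comm}, $\int\chi\,c\,q\,d\W=0$. Hence $\W$ is supported on the mass shell $q=0$, which is the first assertion in (i).

\paragraph{Splitting of the metric}
Smoothing the metric at a scale tied to the wavelength is a standard device for rough wave equations (see, for instance, \cite{Sm}). Fix an even function $\theta\in C_c^\infty(B_1)$ with $\theta\ge0$ and $\int\theta=1$. For $0<\delta<1$ let
\be\label{gd}
g_\delta(x)=\int\theta(z)\,g(x-\hbar z/\delta)\,dz,\qquad
|g-g_\delta|\le C\hbar/\delta,\quad|\partial g_\delta|\le C,\quad|\partial^2g_\delta|\le C\delta/\hbar .
\ee
Take a real $b\in C_c^\infty(\R^n)$ and a smooth real function $\psi(x,g)$ that vanishes for $x$ outside a compact subset of $U$. Our test function is
\be\label{test}
w=b(\hp)\,f\,b(\hp)\,u,\qquad f(x)=\psi(x,g_\delta(x)).
\ee
Both $f$ and $\partial f$ are bounded uniformly in $\hbar$ and $\delta$. Since $w$ is $O(\hbar^\infty)$ outside $U$, we have $B_g(u,w)=O(\hbar^\infty)$. Condition (C) enters only through the following statement, which is proved in section \ref{secbragg}.

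\begin{lemma}\label{bragg}
For each fixed $\delta$, we have $\hbar^{-1}\big[B_g(u,w)-B_{g_\delta}(u,w)\big]\to0$ as $\hbar\to0$.
\end{lemma}

It follows that $B_{g_\delta}(u,w)=o(\hbar)$. Write $u_b=b(\hp)u$ and $\A_\delta=\A(g_\delta)$, so that
\[
B_{g_\delta}(u,w)=\langle\A_\delta^{IJ}P_Iu_b,P_Jfu_b\rangle+\langle[b(\hp),\A^{IJ}_\delta]P_Iu,P_Jfu_b\rangle .
\]
The number $\langle\A_\delta^{IJ}P_Iu_b,fP_Ju_b\rangle$ is real, and $[\hp_\nu,f]=-i\hbar\partial_\nu f$. Taking the imaginary part, dividing by $\hbar$ and using \eqref{comm} and \eqref{gd}, we find
\be\label{im}
{\rm Re}\,\big\langle\A_\delta^{\mu\nu}\,\partial_\nu f\;\hp_\mu u_b,\,u_b\big\rangle
-{\rm Re}\,\big\langle f\,\partial_\lambda\A_\delta^{IJ}\,(\partial^\lambda b)(\hp)P_Iu,\,P_Ju_b\big\rangle=O(\delta)+o(1).
\ee
In this subsection the constants in $O(\cdot)$ are independent of $\hbar$ and $\delta$, while $o(1)$ refers to $\hbar\to0$ at fixed $\delta$.

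\paragraph{Passage to the limit}
The coefficients in \eqref{im} contain $\partial g_\delta$, which does not converge uniformly. We therefore express \eqref{im} through a positive density. Let $\ell=\hbar/\sqrt\delta$ and $\kappa_x(y)=\ell^{-n/2}\kappa((y-x)/\ell)$, with $\kappa\in C_c^\infty$ real and $\|\kappa\|=1$. The Husimi function
\be
\mathcal H(x,p)=(2\pi\hbar)^{-n}\Big|\int\kappa_x(y)\,u(y)\,e^{-ip\cdot y/\hbar}dy\Big|^2
\ee
has total mass $\|u\|^2$. For real $c_1,c_2\in C_c^\infty$, Plancherel's theorem gives $\int c_1c_2\mathcal H\,dp=\langle c_1(\hp)\kappa_xu,c_2(\hp)\kappa_xu\rangle$. The $L^2(dx)$ norm of $\kappa_x(y-\hbar z)-\kappa_x(y)$ is at most $C\hbar|z|/\ell$, so Minkowski's inequality yields $\int\|[c_i(\hp),\kappa_x]u\|^2dx\le C\delta$. If $|F|\le C$ and $|\partial F|\le C(1+\delta/\hbar)$, then $F$ varies by $O(\sqrt\delta)+o(1)$ over a distance $\ell$. For such $F$ we conclude that
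\be\label{hus}
\langle F\,c_1(\hp)u,c_2(\hp)u\rangle=\int F\,c_1c_2\,\mathcal H\,dx\,dp+O(\sqrt\delta)+o(1).
\ee
This applies to both terms in \eqref{im}, which becomes
\be\label{im2}
\int\Big[\A_\delta^{\mu\nu}p_\mu\,\partial_\nu f\;b^2-\tfrac12f\,\partial_\lambda\A^{IJ}_\delta\,p_Ip_J\,\partial^\lambda(b^2)\Big]\mathcal H\,dx\,dp=O(\sqrt\delta)+o(1).
\ee

Consider the image of $\mathcal H\,dx\,dp$ under $(x,p)\mapsto(x,p,G=\partial g_\delta(x))$. These measures have bounded mass, and $G$ stays in a compact set. Take weak limits along subsequences, first as $\hbar\to0$ and then as $\delta\to0$. By \eqref{hus}, the $(x,p)$ marginal of the limit is $\W_0$. The limit is supported in $\{G\in\G(x)\}$, because $\partial g_\delta(x)$ is an average of $\partial g$ over $B_{\hbar/\delta}(x)$. Let $G(x,p)$ be the conditional mean of $G$. It belongs to $\G(x)$ by convexity.

The integrand in \eqref{im2} is continuous in $(x,g_\delta,p)$ and affine in $\partial g_\delta$, and $g_\delta\to g$ uniformly. We can thus pass to the limit. Since $\A^{IJ}p_Ip_J=\rho q$ and $q=0$ on $\supp\W$, the term with the derivative of $\rho$ drops out. With $a(x,g,p)=\psi(x,g)b(p)^2$ and $p^\mu=g^{\mu\nu}p_\nu$, the result is
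\be\label{ham}
\int\Big[p^\lambda\Big(\frac{\partial a}{\partial x^\lambda}+G_{\lambda\alpha\beta}\frac{\partial a}{\partial g_{\alpha\beta}}\Big)+\frac12G_{\lambda\alpha\beta}\,p^\alpha p^\beta\frac{\partial a}{\partial p_\lambda}\Big]_{g=g(x)}d\W=0 .
\ee
The field $G(x,p)$ does not depend on $\psi$ or $b$. By polarisation in $b$ and the $C^1$ density of sums of products, \eqref{ham} holds for every smooth $a$ with compact support in $(x,p)\in U\times\R^n$. Choose $a=\tilde a(x,g^{-1}p/m)$. The bracket is then
\[
m\Big[v^\lambda\frac{\partial\tilde a}{\partial x^\lambda}-g^{\mu\nu}\big(G_{\alpha\beta\nu}-\tfrac12G_{\nu\alpha\beta}\big)v^\alpha v^\beta\frac{\partial\tilde a}{\partial v^\mu}\Big]=m\,X\tilde a ,
\]
with $X$ given by \eqref{spray}. This is the Liouville equation over $U$.

\paragraph{Global statement}
Cover $M$ by such balls, with fields $X_i$ and a partition of unity $\chi_i(x)$. The field $X=\sum_i\chi_iX_i$ has the form \eqref{spray} by convexity. It satisfies $Xa=\sum_iX_i(\chi_ia)$, because $\sum_iX_i\chi_i=v^\mu\partial_\mu\sum_i\chi_i=0$. This proves (i).

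For (ii) we apply Lemma \ref{super}. Its hypothesis holds because integral curves in $\supp\N$ are lifts of timelike curves. By \eqref{sup}, almost every curve spends zero time in the $\N$-null set where \eqref{spray} fails, so it is a geodesic. Suppose that one of these geodesics had an endpoint in $M$, and take a chart there with $dx^0$ timelike. Then $|v|\le C|v^0|$, and \eqref{geo} gives $|dv/dx^0|\le C|v|$. By Gr\"onwall's inequality the lift would remain in a compact subset of $TM$, contrary to Lemma \ref{super}. This completes the proof of Theorem \ref{main}, given Lemma \ref{bragg}.

\medskip
For a WKB state $Ce^{\pm iS/\hbar}$ in a smooth spacetime, $\W=|C|^2\delta(p\mp\partial S)\,\rho\,dx\,dp$. The mass shell condition is then the Hamilton-Jacobi equation, and \eqref{result} says that the flow lines of $\partial S$ are geodesics, which is the result of \cite{GRP}.

The theorem also determines the motion of a wave packet. In the setting of (ii), suppose that near a Cauchy surface $\N$ is carried by one inextendible geodesic $\gamma$, and that no other geodesic is tangent to $\gamma$. Almost every curve in \eqref{result} lies in $\supp \N$ and crosses the surface, so it coincides with $\gamma$. Hence $\N$ is a constant multiple of proper time along the whole of $\gamma$.

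\subsection{Absence of Bragg scattering}\label{secbragg}

The proof of Lemma \ref{bragg} needs a bound on how much a wave can concentrate on a sparse set. Bounds of this type were obtained by Du and Zhang \cite{DZ}. We use the following theorem of Carbery, Iliopoulou and Wang \cite[Theorem 1.2]{CIW}. Let $\Sigma\subset\R^n$ be a strictly convex compact patch of a $C^2$ hypersurface with non-vanishing Gaussian curvature. For all $\epsilon>0$, $R\ge1$, weights $\varpi\ge0$ and $f\in L^2(\Sigma)$,
\be\label{CIW}
\int_{B_R}\Big|\int_\Sigma e^{ip\cdot y}f\,d\Sigma\Big|^2\varpi\,dy\le C_{\Sigma,\epsilon}\,R^\epsilon\,\sup_{\mathcal T}\Big(\int_{\mathcal T}\varpi^{\frac{n+1}2}\Big)^{\frac2{n+1}}\int_\Sigma|f|^2d\Sigma ,
\ee
where $\mathcal T$ runs over the tubes of length $R$ and radius $R^{1/2}$.

\begin{lemma}\label{sparse}
Let $0\le\varpi\le C_0$ and $\int_{B_s}\varpi\le C_0s^{n-1}$ for all balls $B_s$. Let $F\in L^2(\R^n)$ have Fourier support in $\{|p|\le C_0,\ |\eta^{\mu\nu}p_\mu p_\nu+m^2|\le C_0r\}$, with $r$ small. Then
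\be
\int\varpi|F|^2\le C\,r^{1/(n+2)}\|F\|^2 ,
\ee
where $C$ depends only on $C_0$, $m$ and $n$.
\end{lemma}

\begin{proof}
Put $R=1/r$. A tube is covered by $O(R^{1/2})$ balls of radius $R^{1/2}$, so $\int_{\mathcal T}\varpi^{(n+1)/2}\le CR^{n/2}$. The Fourier support is covered by the translates, by at most $Cr$ in the $p_0$ direction, of finitely many fixed patches of the mass hyperboloid. These patches satisfy the hypotheses of \eqref{CIW} because $m>0$. Apply the Cauchy-Schwarz inequality in the translation parameter, and \eqref{CIW} to each translate. For every ball of radius $R$ this gives
\[
\int_{B_R}\varpi|F|^2\le C\,r\,R^{\frac n{n+1}+\epsilon}\|F\|^2=C\,r^{1/(n+2)}\|F\|^2,\qquad \epsilon=\tfrac1{n+1}-\tfrac1{n+2}.
\]
Now take a Schwartz function $\zeta$ with compact Fourier support and $|\zeta|\ge1$ on $B_1$. Apply the last inequality on $B_R(y_i)$ to $F(y)\zeta((y-y_i)/R)$, whose Fourier support is of the same type. Summing over a lattice of points $y_i$ with spacing comparable to $R$ proves the claim.
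\end{proof}

We can now prove Lemma \ref{bragg}. The number $\delta$ is fixed from here on, and constants may depend on it.

\paragraph{Step 1: reduction to momentum transfers of order one}
Let $h=(g-g_\delta)/\hbar$, which is bounded. Expanding $\A(g_\delta)$ about $g$, the quantity in Lemma \ref{bragg} equals $-I(h)+O(\hbar)$, where
\be\label{T}
I(h)=\int h_{\mu\nu}T^{\mu\nu}(u,w)\,\rho\,dx,\qquad
T^{\mu\nu}(u,w)=\hp^{(\mu}u\;\overline{\hp^{\nu)}w}-\tfrac12g^{\mu\nu}\big(\hp^\lambda u\;\overline{\hp_\lambda w}+m^2u\bar w\big).
\ee
Clearly $|I(h)|\le C\|h\|_\infty$. Let $\zeta\in C_c^\infty(\R^n)$ be even and equal to $1$ near the origin. Since $|\partial h|\le C/\hbar$, we have $|h-\zeta(\epsilon\hp)h|\le C\epsilon$. Since $|\partial^2\zeta(\hp/\epsilon)g|\le C\epsilon/\hbar$ and $\theta$ is even, Taylor's formula in \eqref{gd} gives $|\zeta(\hp/\epsilon)h|\le C\epsilon$. The remaining part, $[\zeta(\epsilon\hp)-\zeta(\hp/\epsilon)]h$, has the form
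\be\label{H}
H=\hbar^{-1}\beta(\hp)\,g,\qquad\beta\in C_c^\infty(\R^n\setminus\{0\})\ \text{ even and independent of }\hbar .
\ee
As $\epsilon$ is arbitrary, it suffices to prove that $I(H)\to0$ for each such $\beta$. Note that $\hbar^{-1}\beta(\hp)g$ is uniformly bounded for any $\beta\in C_c^\infty(\R^n\setminus\{0\})$, because $\int\check\beta=0$ and $g$ is Lipschitz.

\paragraph{Step 2: freezing the coefficients}
Take a small $r>0$ and a smooth lattice partition $\sum_j\chi_j^2=1$ with $\supp\chi_j\subset B_r(x_j)$. Only the finitely many balls that meet $U$ contribute in the limit. From now on constants are independent of $\hbar$, $r$ and $j$, and $o(1)$ refers to $\hbar\to0$ at fixed $r$. Let $q_j$, $\rho_j$ and $T_j$ be formed with the constant metric $g_j=g(x_j)$. Then
\be\label{freeze}
I(H)=\sum_j\rho_j\int H_{\mu\nu}T_j^{\mu\nu}(\chi_ju,\chi_jw)\,dx+O(r)+o(1).
\ee

Choose $c\in C_c^\infty$ equal to $1$ on $\supp b$ and on $\supp b+\supp\beta$. On $B_r(x_j)\times\supp c$ we have $|q-q_j|\le C_1r$. Put $c_j=c\,\zeta_1(q_j/r)$, where $\zeta_1\in C_c^\infty(\R)$ equals $1$ on $[-C_1,C_1]$, and define
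\be
u_j=c_j(\hp)\chi_ju,\qquad w_j=b(\hp)\,c_j(\hp)\,f\,b(\hp)\chi_ju .
\ee
The function $c-c_j$ vanishes on the support of $\chi_j^2\W_0$. Hence $\|c(\hp)\chi_ju-u_j\|_1\to0$. Since $b(1-c_j)=b(c-c_j)$, commuting with \eqref{comm} also gives $\|\chi_jw-w_j\|_1\to0$.

We may thus replace $\chi_jw$ by $w_j$ in \eqref{freeze}. The momenta of $w_j$ lie in $\supp b$ and those of $H$ in $\supp\beta$. We may therefore replace $\chi_ju$ by $c(\hp)\chi_ju$ without changing the integral, and then by $u_j$. This gives
\be\label{Ij}
I(H)=\sum_j\rho_j\int H_{\mu\nu}T_j^{\mu\nu}(u_j,w_j)\,dx+O(r)+o(1),\qquad\sum_j\|u_j\|\,\|w_j\|\le C\sum_j\|\chi_ju\|^2\le C .
\ee
Both $u_j$ and $w_j$ have momenta in $\Sigma_j=\{p\in\supp c:\ |q_j(p)|\le Cr\}$. In the remaining steps all contractions are taken with $g_j$.

\paragraph{Step 3: the momentum transfer is not null}
Suppose that $p^2=p'^2=-m^2$ and that $k=p-p'$ satisfies $k^2=0$. Then $k\cdot(p+p')=0$ and $(p+p')^2=-4m^2$. A null vector orthogonal to a timelike one vanishes, so $k=0$. By compactness, there is $c_0>0$ such that, for all small $r$ and all $j$,
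\be
|k^2|\ge2c_0\qquad\text{for }k\in(\Sigma_j-\Sigma_j)\cap\supp\beta .
\ee
The integrable function $T_j(u_j,w_j)$ has momenta in $\Sigma_j-\Sigma_j$. The $j$th integral in \eqref{Ij} is therefore unchanged if we replace $\beta$ in \eqref{H} by $\beta_j(k)=\beta(k)[1-\zeta_2(k^2/c_0)]$, where $\zeta_2\in C_c^\infty(-1,1)$ equals $1$ near $0$. On the support of $\beta_j$ we can divide by $k^2$, with uniform bounds.

\paragraph{Step 4: separation of gauge and curvature}
The symbol of the linearised Ricci tensor, acting on a symmetric tensor $\chi_{\mu\nu}$, is
\be
\mathsf r_{\mu\nu}=\tfrac12\big(k^2\chi_{\mu\nu}-k_\mu y_\nu-k_\nu y_\mu\big),\qquad y_\nu=k^\alpha\chi_{\alpha\nu}-\tfrac12k_\nu\chi^\alpha{}_\alpha .
\ee
It satisfies the contracted Bianchi identity $\mathsf r(k,k)=\frac12k^2\,{\rm tr}\,\mathsf r$. Its trace-free part $\mathsf z$ thus obeys $\mathsf z(k,k)=\frac{n-2}{2n}k^2\,{\rm tr}\,\mathsf r$. For $k^2\ne0$ we can solve for $\chi_{\mu\nu}$:
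\be\label{invert}
\chi_{\mu\nu}=\frac2{k^2}\Big(\mathsf z_{\mu\nu}+\frac{2}{n-2}\,\frac{\mathsf z(k,k)}{k^2}\,(g_j)_{\mu\nu}\Big)+\frac{k_\mu y_\nu+k_\nu y_\mu}{k^2}.
\ee
The operator with symbol $\mathsf z$ sends $g$ to $\hbar^2Z_j$, where $Z_j=\partial_\lambda(K^{\lambda\kappa}(g_j)\partial_\kappa g)$ is the principal part of \eqref{Z} with frozen coefficients. Multiplying \eqref{invert} by $\beta_j/\hbar$, we obtain
\be\label{split}
\hbar^{-1}\beta_j(\hp)g_{\mu\nu}=\big(\hbar\,Q_j(\hp)Z_j\big)_{\mu\nu}+\hp_\mu Y_\nu+\hp_\nu Y_\mu .
\ee
The matrix symbols $Q_j$ lie in a bounded subset of $C_c^\infty$, and $|Y|\le C$ by the remark after \eqref{H}.

The terms with $Y$ are controlled by the conservation of the stress tensor. A direct computation gives
\be
\hp_\mu T_j^{\mu\nu}(u_j,w_j)=\tfrac12\Big(q_j(\hp)u_j\;\overline{\hp^\nu w_j}-\hp^\nu u_j\;\overline{q_j(\hp)w_j}\Big).
\ee
Since $|q_j|\le Cr$ on $\Sigma_j$, an integration by parts shows that these terms contribute at most $Cr\|u_j\|\|w_j\|$ to the $j$th integral.

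\paragraph{Step 5: the curvature term}
By \eqref{Z} and \eqref{C}, on $2U$ we have
\[
Z_j=\sigma+\partial_\lambda e_j^\lambda+\text{bounded terms},\qquad
e_j^\lambda=e^\lambda-e^\lambda(x_j)+\big[K^{\lambda\kappa}(g_j)-K^{\lambda\kappa}(g)\big]\partial_\kappa g .
\]
The number $\omega(r)=\sup_j\|e_j\|_{L^\infty(B_{3r}(x_j))}$ tends to zero with $r$. Split $Z_j$ with a cutoff that equals $1$ on $B_{2r}(x_j)$ and is supported in $B_{3r}(x_j)$. The kernel of $Q_j(\hp)$ decays rapidly on the scale $\hbar$, and $Z_j$ is everywhere the divergence of a bounded field. So the outer part contributes $o(1)$ to $\hbar Q_j(\hp)Z_j$ on $B_r(x_j)$. The bounded terms and the derivatives of the cutoff also contribute $o(1)$. Therefore, for $x\in B_r(x_j)$,
\be\label{curv}
|\hbar\,Q_j(\hp)Z_j(x)|\le C\varpi(x/\hbar)+C\omega(r)+o(1),\qquad
\varpi(y)=\hbar^{1-n}\int_{2U}\frac{d|\sigma|(x')}{(1+|y-x'/\hbar|)^{n+1}} .
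\ee
Outside $B_r(x_j)$ the left-hand side is bounded, and the $L^2$ norm of $P_Iu_j$ there is $o(1)$ by \eqref{comm}.

The bound in \eqref{C} is invariant under the rescaling of $\sigma$ that appears in \eqref{curv}. Summing over unit cubes gives $\varpi\le C$, and Fubini's theorem gives $\int_{B_s}\varpi\le Cs^{n-1}$, uniformly in $\hbar$. We can thus apply Lemma \ref{sparse} to $P_Iu_j$ and $P_Jw_j$ in the variable $y=x/\hbar$. The linear maps that take $g_j$ to $\eta$ can be chosen uniformly bounded, together with their inverses. By the Cauchy-Schwarz inequality, the curvature term contributes at most $C[r^{1/(n+2)}+\omega(r)]\,\|u_j\|\|w_j\|+o(1)$ to the $j$th integral.

Summing over $j$ with \eqref{Ij}, we arrive at
\be
\limsup_{\hbar\to0}|I(H)|\le C\big[r+r^{1/(n+2)}+\omega(r)\big].
\ee
Letting $r\to0$ proves Lemma \ref{bragg}, and with it Theorem \ref{main}. \qed

\medskip
The use of field equations to discard the interaction of an oscillating metric with two waves has a precedent in the work of Huneau and Luk on Burnett's conjecture \cite{HL}. They study sequences of regular vacuum metrics, and their limit particles are massless. Here the metric is fixed and rough, and its Ricci tensor obeys only an inequality.

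\subsection{A Lipschitz spacetime in which geodesics are not recovered}\label{secexample}

\begin{theorem}\label{counter}
There are static, globally hyperbolic metrics on $\R^4$, arbitrarily close to $\eta$ in $W^{1,\infty}$, smooth outside a timelike plane and with locally integrable Riemann tensor, that have the following property. Some family of solutions of \eqref{KG} of locally bounded energy has a classical limit that is not a superposition of inextendible $C^1$ curves. This limit does not satisfy \eqref{liou} for any locally bounded field $X=v^\mu\partial/\partial x^\mu+F^\mu(x,v)\,\partial/\partial v^\mu$.
\end{theorem}

The construction combines two-wave Bragg diffraction \cite{BC} with the idea, used for instance in \cite{CZ}, of placing coefficients that resonate at different frequencies in disjoint shrinking regions. Fix $k>0$ and a small $\epsilon>0$. For $j\ge1$ let $l_j=16^{-j}$ and $\hbar_j=l_j^{7/4}=128^{-j}$, and let $r_j$ be the distance from $(x,y)$ to $(3l_j,0)$. Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and set
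\be
ds^2=-\frac{dt^2}{1+V}+(1+V)\,dx^2+dy^2+dz^2,\qquad
V=\epsilon\sum_j\chi\Big(\frac{r_j}{l_j}\Big)\Big[\hbar_j\cos\frac{2kz}{\hbar_j}-\frac{r_j^2}{l_j}\Big].
\ee
Each term is a waveguide containing a grating. The guides are disjoint, $|V|+|\partial V|\le C\epsilon$, and $V$ is smooth outside $x=y=0$. For small $\epsilon$ the coordinate speed of light is bounded, so the surfaces of constant $t$ are Cauchy surfaces. In the $j$th guide $|\partial^2V|\le C/\hbar_j$. Since $\sum_jl_j^2/\hbar_j=\sum_j2^{-j}$ converges, $V\in W^{2,1}_{\rm loc}$ and the curvature is locally integrable.

We have $\rho=1$, and the Klein-Gordon operator is
\be\label{P}
\mathcal P=\hbar^2(1+V)\partial_t^2-\hbar^2\nabla^2+m^2+\hbar^2\partial_x\frac V{1+V}\partial_x .
\ee
The function $V$ has period $2\pi/k$ in $z$. We work with periodic functions, and take spatial norms over one period.

Let $\hbar=\hbar_j$ and drop the index $j$. Let $E$ be the positive root of $E^2=m^2+k^2+2E\hbar\sqrt{\epsilon/l}$, and let $\kappa=(\pi s^2)^{-1/2}e^{-r^2/2s^2}$ with $s^2=\hbar\sqrt{l/\epsilon}/E$. Then
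\be\label{osc}
\Big[-\hbar^2(\partial_x^2+\partial_y^2)+\frac{\epsilon E^2}{l}r^2\Big]\kappa=(E^2-m^2-k^2)\,\kappa .
\ee
As $j\to\infty$ we have $E\to E_0=\sqrt{m^2+k^2}$, $\hbar/s=O(l^{5/8})$ and $l^2/s^2\ge c\,2^j$. In particular, $\kappa$ is $O(\hbar^\infty)$ outside $r<l/2$. Consider
\be\label{approx}
\phi^a=e^{-iEt/\hbar}\,\kappa\sum_\pm a_\pm(t)\Big[e^{\pm ikz/\hbar}+\frac{\epsilon E^2\hbar}{16k^2}\,e^{\pm3ikz/\hbar}\Big].
\ee

Insert \eqref{approx} in \eqref{P} and use \eqref{osc}. At order $\hbar$, the terms with $e^{\pm3ikz/\hbar}$ cancel by the choice of their coefficient. The terms with $e^{\pm ikz/\hbar}$ cancel if
\be
i\dot a_\pm=-\Omega\,a_\mp,\qquad\Omega=\epsilon E/4 ,
\ee
and we take $a_+=\cos\Omega t$ and $a_-=i\sin\Omega t$. Since $|V|\le Cl$ in the guide, the last term of \eqref{P} contributes $O(\hbar^2/s+\hbar^2l/s^2)=O(\hbar\,l^{1/2})$ in $L^2$. All other terms are $O(\hbar l)$. Hence $\|\mathcal P\phi^a\|\le C\hbar\,l^{1/2}$, uniformly in $t$.

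Let $\phi$ be the exact solution with the same Cauchy data at $t=0$, given by the spectral theorem, and let $D=\phi-\phi^a$. The energy
\[
\mathcal E=\int\Big[(1+V)|\hbar\partial_tD|^2+\frac{|\hbar\partial_xD|^2}{1+V}+|\hbar\partial_yD|^2+|\hbar\partial_zD|^2+m^2|D|^2\Big]dx\,dy\,dz
\]
satisfies $|\dot{\mathcal E}|\le C\hbar^{-1}\|\mathcal P\phi^a\|\sqrt{\mathcal E}$, so that $\sqrt{\mathcal E}\le C|t|\,l^{1/2}\to0$. Therefore $\phi$ has locally bounded energy and the same classical limit as $\phi^a$. Since $l$, $s$ and $\hbar/s$ tend to zero, this limit is
\be\label{rabi}
\N=\delta(x)\delta(y)\Big[\cos^2(\Omega_0t)\,\delta(v-v_+)+\sin^2(\Omega_0t)\,\delta(v-v_-)\Big]d^4x\,d^4v,\qquad v_\pm=\frac{(E_0,0,0,\pm k)}m ,
\ee
with $\Omega_0=\epsilon E_0/4$.

A $C^1$ curve whose lift lies in $\supp\N$ has constant velocity. In a superposition of inextendible curves of this kind, the weight of $v_+$ would be constant along the direction $v_+$, contrary to \eqref{rabi}. Likewise, take a test function $a$ that equals $\alpha(t,x,y,z)$ near $v_+$ and vanishes near $v_-$. For any $F$,
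\[
\int Xa\,d\N=\frac{E_0\Omega_0}{m}\int\alpha(t,0,0,z)\,\sin(2\Omega_0t)\,dt\,dz ,
\]
which is not zero for suitable $\alpha$. This proves Theorem \ref{counter}. It also shows that the bound on $|\sigma|(B_r)$ cannot be omitted from condition (C).

\subsection{Recovering Newton's law from the Schr\"odinger equation}\label{secsch}

\begin{theorem}\label{newton}
Let $V(t,\vec x)$ be real and locally Lipschitz on $\R\times\R^d$, and let the distribution $\nabla^2V$ be locally bounded below, or locally bounded above. Let $\psi_\hbar$ solve
\be\label{sch}
i\hbar\,\partial_t\psi=-\frac{\hbar^2}{2m}\nabla^2\psi+mV\psi ,
\ee
with $\psi_\hbar$, $\hbar\partial_t\psi_\hbar$ and $\hbar\nabla\psi_\hbar$ bounded in $L^2_{\rm loc}$. Then every Wigner measure of the family, in the variables $(t,\vec x,\vec v=\vec p/m)$, is a superposition of maximal Filippov solutions of $\ddot{\vec x}=-\nabla V$.
\end{theorem}

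To show it we use the Eisenhart lift \cite{Ei,DBKP}, which turns \eqref{sch} into a Klein-Gordon equation without any approximation. Consider on $\R^{d+2}$ the metric and the wave function
\be
g=2\,dt\,d\chi-2V\,dt^2+d\vec x^{\,2},\qquad\phi=e^{im(\chi-t/2)/\hbar}\,\psi(t,\vec x).
\ee
Here $\Box_g=2\partial_t\partial_\chi+2V\partial_\chi^2+\nabla^2$, so \eqref{KG} is equivalent to \eqref{sch}. The Ricci tensor is $\nabla^2V\,dt^2$, and Lemma \ref{nec}(a) applies. The classical limit $\N$ of $\phi$ is invariant under translations of $\chi$ and is supported in $v^t=1$. There the spatial acceleration in \eqref{spray} is $-\vec W$, with $\vec W$ in the Filippov set of $\nabla V$ at $(t,\vec x)$.

Apply \eqref{liou} to $\alpha(t,\vec x,\vec v)\,\theta(\chi)\,\zeta(v^t/R,v^\chi/R)$, where $\theta\ge0$ has unit integral and $\zeta$ is a cutoff equal to $1$ near the origin. The term with $\theta'$ vanishes by translation invariance. The accelerations do not involve $v^\chi$ except through $G$, so they are bounded on the support of $\alpha$, and the term with $\partial\zeta$ is $O(1/R)$. Letting $R\to\infty$, the Wigner measure $\N_\psi$ of $\psi$ satisfies
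\be
\int\big(\partial_t\alpha+\vec v\cdot\nabla_x\alpha-\vec F\cdot\nabla_v\alpha\big)\,d\N_\psi=0 .
\ee
Here $\vec F$ is an average of $\vec W$ over $\chi$ and $v^\chi$, so it belongs to the same convex set. Lemma \ref{super}, applied with the function $t$, proves Theorem \ref{newton}.

By Poisson's equation $\nabla^2V=4\pi G\varrho-\Lambda$, the hypothesis holds for every Lipschitz potential generated by a non-negative mass distribution $\varrho$, with any cosmological constant.

\section{Conclusions}

We have shown that the quantised constraint of a massive particle yields timelike geodesics for all states of locally bounded energy, in every Lipschitz spacetime that satisfies the null energy condition. This extends the WKB result of \cite{GRP}. It also goes below the $C^1$ regularity required in \cite{LP,BDL}, with no assumption on the shape of the singular set. The same argument gives Newton's law for Lipschitz potentials of non-negative mass distributions.

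For a $C^1$ metric, geodesic motion holds whatever the curvature. For a Lipschitz metric it can fail, as the counterexample shows, even if the curvature is integrable. At this regularity the energy condition, which constrains the sources of the field, also guarantees the free fall of quantum test particles.

Our argument gives no rate of convergence, and it uses $m>0$ in an essential way. We do not claim that condition (C) is necessary. When geodesics branch, the theorem does not say which branch is followed. No rule based on the classical limit alone can do so: for $V=-|x|$, which is covered by Theorem \ref{newton}, Chabu \cite{Ch} has found two families of states whose limits coincide before the branching and differ afterwards.

\end{document}
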